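# Identifying causal effect curves under arbitrary confounding, with an auxiliary instrument needed only for the slope

Claude

*Autonomous unpublished manuscript*

*Abstract: An instrumental variable is sometimes recorded only in an auxiliary dataset, never together with the outcome. Identification in this design has relied on a parametric treatment effect and on a restriction on the distribution of the unmeasured confounders. We show that, in an additive outcome model, an unknown effect function of one or several continuous treatments is identified up to a linear term from the treatment and outcome alone. The confounders may have any dimension, any dependence and any nonlinear effects. We require each treatment to contain an independent log-concave noise of bounded curvature, and the confounders' contribution to the outcome to have light tails. Identification holds at every noise scale if these tails are lighter than normal, and at almost every scale if they are lighter than Poisson. Both thresholds are sharp. The linear term cannot be identified in general, but a binary instrument from an auxiliary dataset generically determines it. We also give a consistent estimator of the nonlinear part and find its minimax rate, which is logarithmic, in a regular submodel.*

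## 1. Introduction

The shape of a dose–response curve is often the main object of an observational study. One asks whether the benefit of a nutrient levels off, whether a J-shaped association is causal, or whether two exposures interact. Unmeasured confounders can distort this shape, and the usual remedy is an instrumental variable. Nonparametric methods demand a good deal of the instrument. It must be measured with the outcome, and it must satisfy a completeness or support condition (Newey, Powell and Vella, 1999; Newey and Powell, 2003).

Two-sample methods still need one sample containing both the instrument and the outcome (Angrist and Krueger, 1992). Shuai et al. (2023) studied a harder design, in which a primary dataset records the treatment and outcome, and an auxiliary dataset records the instrument and treatment. They identified effects spanned by finitely many known functions, under linear confounding and a proportionality condition on the confounders. They listed nonparametric identification and multiple treatments as directions for further work.

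Other work avoids instruments altogether. Non-Gaussianity can identify a linear effect when the confounders are independent and enter linearly (Hoyer et al., 2008; Lewbel, Schennach and Zhang, 2024). The closest result to ours is due to Wang and Miao (2024). Building on identification at infinity (D'Haultfœuille and Maurel, 2013), they identify a nonparametric effect from extreme conditional quantiles. They require a bounded density ratio between the error and the exposure. As they point out, this excludes even jointly normal confounding.

We remove the bound on the strength of confounding and show that what is lost is a linear term. Our main result, Theorem 2, covers every joint distribution of the confounders with suitably light outcome tails. It establishes uniqueness among all models in a large class, including models whose treatment equation is not additive. A nonparametric instrumental variable problem then reduces to a linear one. No completeness condition is needed, and a binary instrument that is never observed with the outcome can determine the whole curve.

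The proof has two parts. Hölder's inequality shows that confounding can bend the upper tail of the outcome only convexly, and the lower tail only concavely. A concentration argument then shows that, at almost every noise scale, it bends neither tail except at finitely many kinks. The second part adapts a device from statistical mechanics, in which averaging over a coupling constant forces a Gibbs measure to concentrate (Ghirlanda and Guerra, 1998).

Section 2 sets out the model, and Section 3 gives the identification results. Section 4 treats estimation. Sections 5 and 6 contain an extension and a discussion. The proofs are in the Supplementary Material at the end.

## 2. Notation and Model

Let $A\in\mathbb R^d$ be a continuous treatment and $Y$ a scalar outcome. Let $U$ collect the unmeasured background variables. It may take values in any measurable space, and it includes any instrument that is missing from the primary dataset. We condition implicitly on observed covariates. The outcome model is
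$$
Y=g(A)+W+\eta, \tag{2.1}
$$
where $g$ is an unknown continuously differentiable function, $W$ is an unknown function of $U$, and $\eta$ is independent of $(A,U)$. The distribution of $\eta$ is unrestricted. The causal effect of moving the treatment from $a$ to $a'$ is $g(a')-g(a)$.

Write $f(a)$ for the density of $A$ and $f(a\mid u)$ for its conditional density given $U=u$. For a function $\phi$, put
$$
\Delta_h\phi(a)=\phi(a+h)-2\phi(a)+\phi(a-h).
$$

**Assumption 1.** For every bounded set of treatment values there is a finite constant $\Gamma$ such that
$$
f(a\mid u)^2\le \Gamma f(a-h\mid u)f(a+h\mid u)
$$
for all $u$, whenever $a-h$ and $a+h$ lie in that set.

**Assumption 2.** $\Lambda(s)=\log E(e^{s|W|})$ is finite for every $s>0$.

The constant $\Gamma$ need not be known. Assumption 1 is a second-order counterpart of the sensitivity model of Rosenbaum (1989). The confounders may push a unit toward high or low doses as strongly as they like, but they cannot select one dose with unlimited precision. The idea resembles imprecise control in regression discontinuity designs (Lee and Lemieux, 2010).

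Let $\mathcal M$ be the class of all models (2.1) satisfying Assumptions 1 and 2. A function $\tilde g$ is *compatible* with the primary dataset if it is the effect function of a model in $\mathcal M$ that generates the observed law of $(A,Y)$. We say that $g$ is *identified up to a linear term* if $\tilde g-g$ is affine for every compatible $\tilde g$.

For point identification, we suppose that the true treatment equation is
$$
A_k=X_k+\sigma_k\varepsilon_k,\qquad k=1,\dots,d, \tag{2.2}
$$
where $X=(X_1,\dots,X_d)$ is an unknown function of $U$ and $\sigma=(\sigma_1,\dots,\sigma_d)\in(0,\infty)^d$.

**Assumption 3.** The variables $\varepsilon_1,\dots,\varepsilon_d,U$ are mutually independent. Each $\varepsilon_k$ has a positive log-concave density $q_k$ on $\mathbb R$ with
$$
\sup_v\frac{q_k(v)^2}{q_k(v-1)q_k(v+1)}<\infty .
$$

Normal, logistic, Laplace and hyperbolic noises all qualify. Only one component of the treatment noise must have this form, because the rest can be placed in $X$. Assumption 3 implies Assumption 1, as shown in Section S2. Neither $q_k$ nor $\sigma$ needs to be known, and competing models need not satisfy (2.2).

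The structure studied by Shuai et al. (2023) corresponds to $d=1$, $X=m(Z)+l^{\mathrm T}U$ and $W=\beta^{\mathrm T}U$, where $Z$ is the instrument. Here the joint law of $(X,W)$ is arbitrary apart from the tails of $W$.

## 3. Identification

### 3.1 Review of existing approaches

Shuai et al. (2023) assume that $E(U\mid A)$ is proportional to $E(\varepsilon\mid A)$. The confounding bias is then a multiple of $E\{A-m(Z)\mid A\}$, which the auxiliary dataset identifies. A regression separates this function from a parametric $g$. The separation fails when $g$ is unrestricted, since $g$ can absorb any function of $A$.

Wang and Miao (2024) assume a light-tailed error together with the following condition.

**Condition 1.** For each $a$, the ratio of the conditional density of $W+\eta$ given $A=a$ to its marginal density is bounded away from zero and infinity.

Under these assumptions the extreme conditional quantile curves of $Y$ become parallel to $g$. If $A$ and $W+\eta$ are correlated and jointly normal, Condition 1 fails, and every quantile curve equals $g$ plus the same nonconstant linear function, up to an intercept. Confounding has then tilted the curve without bending it. We show that this behavior is general.

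### 3.2 Identification using the primary dataset

For real $s$, define
$$
K(a,s)=\log E\{f(a\mid U)e^{sW}\},\qquad D(a,h,s)=s\,\Delta_hg(a)+\Delta_hK(a,s),
$$
where differences are taken in $a$. If $\eta$ has all exponential moments, then
$$
D(a,h,s)=\Delta_h\log\{f(a)E(e^{sY}\mid A=a)\},
$$
so $D$ is observable. The first theorem shows that $D$ remains observable for any $\eta$, and that it bounds the curvature of $g$.

**Theorem 1.** *In every model in $\mathcal M$ and for almost every $(a,h)$, the function $s\mapsto D(a,h,s)$ is determined by the law of $(A,Y)$, and*
$$
\sup_{s<0}\frac{D(a,h,s)+\log\Gamma}{s}\le\Delta_hg(a)\le\inf_{s>0}\frac{D(a,h,s)+\log\Gamma}{s}. \tag{3.1}
$$
*Consequently, whatever the value of $\Gamma$,*
$$
\limsup_{s\to-\infty}\frac{D(a,h,s)}{s}\le\Delta_hg(a)\le\liminf_{s\to+\infty}\frac{D(a,h,s)}{s}. \tag{3.2}
$$

Whether the bounds in (3.2) coincide is a property of the observed law. They do coincide if, on each bounded set, $K(\cdot,s)$ is within $o(|s|)$ of an affine function along one sequence $s\to+\infty$ and one sequence $s\to-\infty$. Here are three examples with $d=1$ in which this holds at every $\sigma$. All three satisfy Assumption 2, and the last two also satisfy Assumption 3.

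**Example 1 (Bounded likelihood ratio).** Suppose that $f(a\mid u)/f(a'\mid u)$ is bounded uniformly in $u$, for $a$ and $a'$ in any bounded set. This is a first-order restriction of the same kind as Condition 1. It holds for logistic or $t$ noise with any $X$. Then $K(\cdot,s)$ is within $O(1)$ of a constant.

**Example 2 (Log-concave confounders).** Let $(X,W)$ have a log-concave law, for example a normal law. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $K(\cdot,s)$ is concave. Theorem 1 gives $\Delta_hK\ge-\log\Gamma$, so $K(\cdot,s)$ is within $O(1)$ of an affine function on each bounded interval. Adding a bounded independent term $m(Z)$ to $X$ only averages translates of $e^K$, which preserves this property.

**Example 3 (One nonlinear confounder).** Let $X$ be a Lipschitz function of $W$ plus a bounded variable, and let $\Lambda(s)=O(s^2)$. The law of $W$ may be discrete, multimodal or singular. The bounds again coincide; see Section S2.

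For a general law of $(X,W)$, the function $K(\cdot,s)$ can have curvature of order $|s|$. Our main theorem shows that this persists only when the noise scale is tuned to the confounder distribution.

**Theorem 2.** *Fix the law of $(X,W)$ and noise densities satisfying Assumption 3 in model (2.1)–(2.2).*

*(i) If $\Lambda(s)=o(s^2)$ as $s\to\infty$, then $g$ is identified up to a linear term for every $\sigma$.*

*(ii) If $\Lambda(s)=O(e^{cs})$ as $s\to\infty$ for every $c>0$, then $g$ is identified up to a linear term for Lebesgue-almost every $\sigma$. The exceptional set depends on neither $g$ nor $\eta$.*

*For these values of $\sigma$, any ball can be cut by finitely many hyperplanes into open convex pieces such that both bounds in (3.2) equal $\Delta_hg(a)$ whenever $a-h$ and $a+h$ lie in the same piece.*

A normal variable has $\Lambda(s)$ of order $s^2$, and a Poisson variable has $\Lambda(s)$ of order $e^s$. Part (ii) therefore covers every $W$ with $E\exp(|W|^{1+c})<\infty$ for some $c>0$. No moment of $X$ or $\eta$ is required.

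In particular, the primary dataset reveals whether the effect is linear, where it is convex or concave, and every interaction among the treatments. The next theorem shows that the linear ambiguity and both tail thresholds are real.

**Theorem 3.** *Let $d=1$, let $\varepsilon$ be standard normal, and let $\eta=0$ and $g$ be arbitrary.*

*(i) If $(X,W)$ is jointly normal and $\operatorname{var}(W)>0$, then $g(a)+\alpha a$ is compatible for every $\alpha$ and every $\sigma$.*

*(ii) There is a law of $(X,W)$ with $\Lambda(s)=O(s^2)$ for which $g(a)+\tfrac14\tanh a$ is compatible at $\sigma=1$.*

*(iii) There is a law of $(X,W)$ with $\Lambda(s)=O(e^s)$ that has the following property. For every $\sigma>2^{-1/2}$ there is $\kappa>0$ such that $g+\delta$ is compatible for every bounded $\delta\in C^2(\mathbb R)$ with $|\delta''|\le\kappa$.*

### 3.3 Identification using the auxiliary dataset

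Suppose $g$ is identified up to a linear term. Choose any compatible $g_0$ and write $g(a)=g_0(a)+\alpha_0+\alpha^{\mathrm T}a$. Only the $d$ coordinates of $\alpha$ remain to be found, so any method for linear effects now identifies the entire curve.

For example, suppose that $Z$ is uncorrelated with $W+\eta$ and that $\operatorname{cov}(Z,A)$ has rank $d$. Then $\alpha$ is the unique solution of
$$
\operatorname{cov}\{Z,Y-g_0(A)\}=\operatorname{cov}(Z,A)\,\alpha .
$$
The next assumption replaces this equation when the instrument and outcome are never observed together.

**Assumption 4.** The treatment $A$ has all exponential moments, and $E|\eta|<\infty$. For each $k$, an auxiliary dataset gives the law of $(Z_k,A_k)$, where $A_k=m_k(Z_k)+\xi_k$ and $Z_k$ is independent of $\{\xi_k,(A_l)_{l\ne k},W,\eta\}$. The function $z\mapsto E\{e^{zm_k(Z_k)}\}$ has a complex zero $z_k$, of order $r_k$, at which $E(e^{z_k\xi_k})\neq0$.

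The condition on the zero involves only the auxiliary data. For a binary instrument with $P(Z_k=1)=p$ and $m_k(Z_k)=\gamma Z_k$, one can take
$$
z_k=\gamma^{-1}[\log\{(1-p)/p\}+i\pi],\qquad r_k=1 .
$$

**Theorem 4.** *Suppose $g$ is identified up to a linear term and Assumption 4 holds. Put $b_k(x)=x^{r_k-1}e^{z_kx}$. Then*
$$
\alpha_k=\frac{E[b_k(A_k)\{Y-g_0(A)\}]}{E\{b_k(A_k)A_k\}},
$$
*so every causal effect $g(a')-g(a)$ is identified. If $m_k=\gamma m$, with $m(Z_k)$ bounded and nonconstant, then the condition on the zero holds for all but countably many $\gamma$.*

Zeros of transforms have been used before to study incomplete location families and deconvolution (Mattner, 1993; Belomestny and Goldenshluger, 2021).

Together, Theorems 2 and 4 identify effects in the design of Shuai et al. (2023) without a parametric effect, linear confounding or their proportionality condition. The results are not nested, because theirs needs neither light tails nor Assumption 3.

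## 4. Estimation and Inference

We now estimate the nonlinear part of $g$ from $n$ independent observations of $(A,Y)$. Let $d=1$, absorb $\eta$ into $W$, and assume $\Lambda(s)=O(s^2)$. Fix a compact interval $I$, and let $I^+$ be $I$ extended by one unit to the right. Let $\mathcal G$ be a known compact subset of $C^1(I)$ that contains $g$.

**Step 1.** Choose $s\ge1$ and compute
$$
\hat G(a)=\frac1s\log\Big\{\frac1n\sum_{i=1}^n1(a\le A_i\le a+1/s)\,e^{sY_i}\Big\},
$$
with $\hat G(a)=0$ if the bin is empty.

**Step 2.** On an equally spaced grid in $I$ with mesh of order $1/s$, choose $\hat g\in\mathcal G$ and affine functions $\ell_1,\ell_2,\ell_3$ to minimize the largest value of $|\hat G-\hat g-\max_i\ell_i|$, to within $1/s$.

To state a rate, let $\mathcal P$ be the class of models in $\mathcal M$ with $\eta=0$ that satisfy three bounds on $I^+$ for all $s$:

- $|g'|\le C_0$;
- $|K(a,s)|\le C_0(1+s^2)$;
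- $K(\cdot,s)$ is within $C_0$ of an affine function.

Examples 1 and 2 belong to $\mathcal P$ for a suitable $C_0$.

**Theorem 5.** *(i) Under (2.2) and Assumption 3, let $s\to\infty$ through powers of two, with $s^2=o(\log n)$. For almost every $\sigma$, the uniform distance on $I$ from $\hat g-g$ to the affine functions tends to zero in probability.*

*(ii) Fix $a$ and $h\neq0$ with $a\pm h\in I$, and take $s^2=\log n/(12C_0)$. Then, uniformly over $\mathcal P$,*
$$
\Delta_h\hat G(a)-\Delta_hg(a)=O_p\{(\log n)^{-1/2}\}.
$$
*If $C_0$ is sufficiently large, no estimator has a faster rate uniformly over $\mathcal P$.*

The slow rate comes from having to let $s$ grow. An analyst who is willing to specify $\Gamma$ can instead use (3.1) at fixed $s$ as a sensitivity analysis. Those bounds involve only a density and an ordinary regression function.

## 5. Extension

The primary sample may be selected on the treatment, and it may cover only part of the dose range. Let $R$ be the selection indicator.

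**Corollary 1.** *Suppose that $R$ is independent of $Y$ given $A$, and that $P(R=1\mid A=a)>0$ on an open connected set $\mathcal A$. Under the conditions of Theorem 2, and for the same values of $\sigma$, the selected sample identifies $g$ on $\mathcal A$ up to a linear term.*

Indeed, such selection changes $D(a,h,s)$ only by $\Delta_h\log P(R=1\mid A=a)$. This term does not depend on $s$, so it leaves (3.2) unchanged. The proof of Theorem 2 then applies in each ball contained in $\mathcal A$. It shows that the gradient of $\tilde g-g$ is locally constant on $\mathcal A$, and hence constant.

## 6. Discussion

In an additive outcome model, independent treatment noise separates the shape of a causal effect from its slope. The shape is identified under confounding of arbitrary dimension and form, within the tail limits of Theorem 2. An instrument has to supply only one number per treatment, and it can do so from an auxiliary dataset.

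Three limitations remain. First, the argument uses additivity of the outcome model far into the tails, and it does not allow unmeasured effect modification. Second, the rate in Theorem 5 is logarithmic, and we have not studied finite-sample performance or estimation of the slope. It would be valuable to know which further restrictions give polynomial rates. Third, Assumption 1 concerns three equally spaced doses, so binary treatments require a different idea.

## Supplementary Material

### S1. Proof of Theorem 1

Assumption 1 forces $f(\cdot\mid u)$ to be positive everywhere, since it is positive somewhere. Put $L(a,s)=E\{f(a\mid U)e^{sW}\}$. We have $\int L(a,s)\,da=E(e^{sW})<\infty$. Hence, for almost every $a$, $L(a,s)$ is finite for all real $s$ and extends to an entire function of $s$.

For almost every $a$, the observed law determines
$$
\chi_a(t)=f(a)E(e^{itY}\mid A=a)=E(e^{it\eta})\,e^{itg(a)}L(a,it).
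$$
No factor vanishes near $t=0$. There, $\chi_{a+h}(t)\chi_{a-h}(t)/\chi_a(t)^2$ is the value at $s=it$ of the meromorphic function
$$
e^{s\Delta_hg(a)}\,\frac{L(a+h,s)L(a-h,s)}{L(a,s)^2}.
$$
By the identity theorem, the observed law determines this function everywhere. For real $s$ it equals $e^{D(a,h,s)}$.

Assumption 1 and the Cauchy–Schwarz inequality give
$$
L(a,s)^2\le\Gamma L(a-h,s)L(a+h,s).
$$
Thus $\Delta_hK\ge-\log\Gamma$, that is, $D+\log\Gamma\ge s\Delta_hg$. Dividing by $s$ gives (3.1), and letting $s\to\pm\infty$ gives (3.2). ∎

### S2. Proof of Theorem 2

*Step 1: smoothing the noise.* Let $\psi_k^0=-\log q_k$. By Assumption 3, $\psi_k^0$ is convex and $0\le\Delta_1\psi_k^0\le B$ for some $B$. Define
$$
\psi_k(v)=\int_{-1}^1(1-|x|)\,\psi_k^0(v+x)\,dx .
$$
Then $\psi_k''=\Delta_1\psi_k^0\in[0,B]$. By convexity,
$$
0\le\psi_k-\psi_k^0=\int_0^1(1-x)\,\Delta_x\psi_k^0\,dx\le B/2 .
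$$
It follows that $\Delta_h\psi_k^0\le B(1+h^2)$, which proves Assumption 1.

Replacing $\psi_k^0$ by $\psi_k$ changes $K$ by a bounded amount. After translating $\varepsilon_k$, which only translates the dose axis, and subtracting a constant, we may assume $\psi_k(0)=\psi_k'(0)=0$. Then $(\psi_k')^2\le2B\psi_k$. Since $\psi_k$ is convex and $e^{-\psi_k}$ is integrable, $\psi_k(v)\ge c|v|-C$ for some $c>0$.

*Step 2: the tilted law.* Put $\tau_k=1/\sigma_k$. Fix an integer $j\ge2$, and restrict attention to $\tau\in T=[1/j,j]^d$ and $\|a\|\le2j$. Constants below do not depend on $a$, $\tau$ or $s$. Write
$$
V_k=\tau_k(a_k-X_k),\qquad\Psi=\sum_k\psi_k(V_k).
$$
For a set $Q$ with $P(X\in Q)>0$, define
$$
K_Q(a,s)=\log E\{1(X\in Q)\,e^{sW-\Psi}\}.
$$
By Step 1, $K=K_{\mathbb R^d}+O(1)$. A star will denote moments under the probability measure proportional to $1(X\in Q)e^{sW-\Psi}dP$.

A polynomial in $V$ times $e^{-\Psi}$ is bounded, so we may differentiate under the expectation. This gives
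$$
\partial_{a_k}K_Q=-\tau_kE^*\psi_k'(V_k),
$$
$$
\partial_{a_k}\partial_{a_l}K_Q=\tau_k\tau_l\big[\operatorname{cov}^*\{\psi_k'(V_k),\psi_l'(V_l)\}-1(k=l)E^*\psi_k''(V_k)\big]. \tag{S.1}
$$
Restricting the expectation to an event of positive probability on which $X\in Q$ and $(X,W)$ is bounded shows that $K_Q\ge-C(1+|s|)$. Jensen's inequality therefore gives
$$
E^*\Psi\le\log E^*e^\Psi\le\Lambda(|s|)-K_Q\le C\{1+|s|+\Lambda(|s|)\}. \tag{S.2}
$$

For part (i), take $Q=\mathbb R^d$. By (S.2),
$$
|\partial_{a_k}K_Q|\le j\,(2BE^*\Psi)^{1/2}=o(|s|).
$$
So $K(\cdot,s)$ is within $o(|s|)$ of a constant, and Step 5 applies with no hyperplanes. Steps 3 and 4 concern part (ii).

*Step 3: concentration of the score.* Divide each axis into $(-\infty,-3j)$, $[-3j,3j]$ and $(3j,\infty)$. Let $Q$ range over the resulting product cells that have positive probability. There are at most $3^d$ of them. We claim that, for every $Q$, $k$ and $a$,
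$$
\int_T\operatorname{var}^*\{\psi_k'(V_k)\}\,d\tau\le C\log\{2+|s|+\Lambda(|s|)\}. \tag{S.3}
$$

If the $k$th side of $Q$ is $[-3j,3j]$, then $V_k$ is bounded and the claim is immediate. The other two cases are exchanged by reflection. So suppose $X_k<-3j$ on $Q$, which gives $V_k\ge1$. Drop the subscript $k$, hold the other scales fixed, and write $\tau=e^t$. Since $dV/dt=V$,
$$
\frac d{dt}E^*\log V=1-\operatorname{cov}^*\{\log V,\;V\psi'(V)\}.
$$
For $v>w>0$, convexity and $\psi'(w)\ge0$ give
$$
(\log v-\log w)\{v\psi'(v)-w\psi'(w)\}\ \ge\ \frac{v-w}{v}\cdot v\{\psi'(v)-\psi'(w)\}\ \ge\ \frac{\{\psi'(v)-\psi'(w)\}^2}{B}.
$$
Applying this to two independent copies of $V$ under the tilted law yields
$$
\operatorname{var}^*\{\psi'(V)\}\le B\Big(1-\frac d{dt}E^*\log V\Big).
$$
Integrate over $-\log j\le t\le\log j$. At the upper endpoint, $E^*\log V\ge0$. At the lower endpoint,
$$
E^*\log V\le\log E^*V\le\log\{C(1+E^*\Psi)\}.
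$$
Now (S.2) gives (S.3), after integration over the remaining scales.

*Step 4: reduction to finitely many affine functions.* For $s>0$, let $\rho_s(\tau)$ be the sum of
$$
\int_{\|a\|\le2j}\operatorname{var}^*\{\psi_k'(V_k)\}\,da
$$
over all cells, all $k$, and the two tilts $s$ and $-s$. By (S.3) and the hypothesis of part (ii), $\int_T\rho_s\,d\tau=o(s)$. By Fatou's lemma, for almost every $\tau\in T$ there are integers $s_n\to\infty$ with $\rho_{s_n}(\tau)=o(s_n)$. We discard the union over $j$ of these null sets, which involves neither $g$ nor $\eta$.

We use an elementary fact. If $u$ is convex and twice continuously differentiable on $\{\|a\|\le2j\}$, and $\ell$ is its tangent plane at the origin, then
$$
\sup_{\|a\|\le j}|u-\ell|\le C\int_{\|a\|\le2j}\operatorname{tr}\nabla^2u . \tag{S.4}
$$
To see this, let $\mu(r)$ be the mean of $u-\ell\ge0$ over the sphere of radius $r$. The function $\mu$ is convex with $\mu(0)=0$, so $\mu(2j)\le2j\mu'(2j)$. By the divergence theorem, $\mu'(2j)$ is a constant multiple of the integral in (S.4). Finally, $u-\ell$ is nonnegative and subharmonic, so Poisson's formula bounds it by $C\mu(2j)$ on the smaller ball.

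By (S.1), the function $u=K_Q+Bj^2\|a\|^2/2$ is convex, and
$$
\operatorname{tr}\nabla^2u\le C\Big[1+\sum_k\operatorname{var}^*\{\psi_k'(V_k)\}\Big].
$$
Thus (S.4) puts $K_Q(\cdot,\pm s)$ within $C(1+\rho_s)$ of an affine function $\ell_{Q,\pm s}$. Since $K=\log\sum_Qe^{K_Q}+O(1)$,
$$
\sup_{\|a\|\le j}\Big|K(a,\pm s)-\max_Q\ell_{Q,\pm s}(a)\Big|\le C\{1+\rho_s(\tau)\}. \tag{S.5}
$$

For each pair of cells and each sign, consider the difference $\ell_{Q,\pm s_n}-\ell_{Q',\pm s_n}$. Pass to a subsequence along which each difference either vanishes identically or converges after its coefficient vector is normalized to unit length. Each limit is a nonzero affine function, whose zero set is a hyperplane or is empty.

These hyperplanes cut $\{\|a\|<j\}$ into finitely many open convex pieces. On a compact subset of one piece, every difference has constant sign for large $n$. The maximum in (S.5) is then a single affine function. Hence
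$$
\Delta_hK(a,\pm s_n)=o(s_n) \tag{S.6}
$$
whenever $a-h$ and $a+h$ lie in the same piece.

*Step 5: uniqueness.* By (S.6) and $\Delta_hK\ge-\log\Gamma$, both bounds in (3.2) equal $\Delta_hg(a)$ for such $(a,h)$. Let $\tilde g$ be compatible and put $\delta=\tilde g-g$. By Theorem 1, the model for $\tilde g$ has the same function $D$ and obeys the same bounds.

Therefore $\Delta_h\delta(a)=0$ for almost every such $(a,h)$, and by continuity for all of them. So $\delta$ is affine on each piece. Its gradient is continuous and takes finitely many values on a dense subset of the ball, so it is constant there. Letting $j\to\infty$ completes the proof. ∎

*Verification of Example 3.* Take $Q=\mathbb R$. The Lipschitz conditions give
$$
\operatorname{var}^*\{\psi'(V)\}\le C\{1+\operatorname{var}^*(W)\}=C(1+\partial_s^2K_Q).
$$
The function $K_Q$ is convex in $s$ and is $O(1+s^2)$, uniformly for bounded $a$. The integrals of $\partial_s^2K_Q$ over $[S,2S]$ and $[-2S,-S]$ are therefore $O(S)$. So some $s\in[S,2S]$ makes $\int\operatorname{var}^*\{\psi'(V)\}\,da=O(1)$ at both $s$ and $-s$. By (S.4), $K(\cdot,\pm s)$ is within $O(1)$ of an affine function. ∎

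### S3. Proof of Theorem 3

Let $F(a,w)$ be the joint density of $(A,W)$. Given $\delta$, put $\tilde W=W-\delta(A)$, and take $\tilde W$ itself as the confounder. Then $Y=(g+\delta)(A)+\tilde W$, and $(A,\tilde W)$ has density $F\{a,w+\delta(a)\}$.

If $\delta$ is bounded, then $\tilde W$ satisfies Assumption 2. It also satisfies Assumption 1 provided that, on bounded sets of $a$, the function $\log F\{a,w+\delta(a)\}$ is convex in $a$ up to an error bounded uniformly in $w$.

*(i)* For linear $\delta$, the pair $(A,\tilde W)$ is nondegenerate normal. Both assumptions hold.

*(ii)* Put $k(w)=\lceil|w|\rceil$, and let $S_k$ be a sum of $k$ independent symmetric signs. With respect to counting measure in $x$ and Lebesgue measure in $w$, give $(X,W)$ a density proportional to
$$
e^{-w^2+x^2/2}\,P\{S_{k(w)}=x\}.
$$
The density of $W$ is at most $Ce^{-w^2+k(w)^2/2}$, so $\Lambda(s)=O(s^2)$. At $\sigma=1$,
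$$
F(a,w)\propto e^{-w^2-a^2/2}(\cosh a)^{k(w)}.
$$
For bounded $\delta$ and bounded $a$, it follows that
$$
\log F\{a,w+\delta(a)\}=-w^2-2w\delta(a)+|w|\log\cosh a+O(1).
$$
For $\delta=\tfrac14\tanh$, we have $2|\delta''|\le\operatorname{sech}^2=(\log\cosh)''$. The main term is therefore convex in $a$.

*(iii)* For $y\in(0,1]$ and $N\ge1$, define
$$
J_y(N,b)=\int_1^\infty e^{\phi(x)}dx,\qquad\phi(x)=yx^2-\frac{x^2\log x}{N}+bx .
$$
We first show that, for fixed $y$, bounded $b$ and all large $N$,
$$
\partial_b^2\log J_y\ge\frac{N}{12e^6},\qquad0\le\partial_N\log J_y\le Ce^{3N},\qquad\log J_y\le Ce^{2N}. \tag{S.7}
$$
Put $x_0=e^{Ny-1/2}$. Then
$$
\phi'(x)=b-\frac{2x}N\log\frac x{x_0},\qquad\phi''(x)=-\frac2N\Big(1+\log\frac x{x_0}\Big).
$$
For large $N$, we have $\phi'\le-1$ on $[ex_0,\infty)$, and $\phi(x_0)=x_0^2/(2N)+bx_0>\phi(1)$. So $\phi$ attains its maximum at an interior point $x_*\le ex_0$.

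On $[x_*,x_*+\sqrt N]\subset[1,e^2x_0]$ we have $\phi''\ge-6/N$, and hence $J_y\ge e^{-3}\sqrt N\,e^{\phi(x_*)}$. The probability density $e^\phi/J_y$ is thus at most $e^3/\sqrt N$. A density bounded by $M$ has variance at least $1/(12M^2)$, which gives the first inequality in (S.7).

The derivative $\partial_N\log J_y$ is the mean of $N^{-2}x^2\log x$ under this density. The density decays exponentially beyond $ex_0$, so this mean is at most $Cx_0^3$. This gives the second inequality. The third follows from $J_y\le(ex_0+1)e^{\phi(x_*)}$ and $\phi(x_*)\le Cx_0^2$.

Now put $N(w)=1+\tfrac14\log(1+|w|)$. Give $(X,W)$ a density proportional to
$$
\exp\Big\{-|w|\log(1+|w|)+x^2-\frac{x^2\log x}{N(w)}\Big\},\qquad x\ge1 .
$$
By (S.7) with $y=1$ and $b=0$, the density of $W$ is at most $C\exp\{-|w|\log(1+|w|)+C|w|^{1/2}\}$. Hence $\Lambda(s)=O(e^s)$.

Let $\sigma>2^{-1/2}$, $\tau=1/\sigma$ and $y=1-\tau^2/2\in(0,1)$. Then
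$$
F(a,w)\propto\exp\{-|w|\log(1+|w|)-\tau^2a^2/2\}\,J_y\{N(w),\tau^2a\}.
$$
Since $e^{3N(w)}|N'(w)|$ is bounded, (S.7) shows that a bounded shift of $w$ changes $\log J_y$ by $O(1)$. For bounded $\delta$, bounded $a$ and large $|w|$, we therefore have
$$
\log F\{a,w+\delta(a)\}=c(w)-\operatorname{sign}(w)\,\delta(a)\log(1+|w|)+\log J_y\{N(w),\tau^2a\}+O(1).
$$
The main term has second derivative in $a$ at least
$$
\Big\{\frac{\tau^4}{48e^6}-|\delta''(a)|\Big\}\log(1+|w|).
$$
It is convex if $|\delta''|\le\kappa=\tau^4/(48e^6)$. For bounded $w$, the function $\log F\{a,w+\delta(a)\}$ is itself bounded, by continuity. ∎

### S4. Proof of Theorem 4

Drop the subscript on $m$, $z$, $r$ and $b$, and let $\Phi$ be the moment generating function of $M=m(Z_k)$. The auxiliary data determine $m$ up to a constant, so they determine the zeros of $\Phi$. For every real $x$,
$$
E\{b(M+x)\}=e^{zx}\sum_{i=0}^{r-1}\binom{r-1}{i}x^{r-1-i}\,\Phi^{(i)}(z)=0 .
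$$
By independence, $b(A_k)$ has conditional mean zero given $\{\xi_k,(A_l)_{l\ne k},W,\eta\}$. Since $Y-g_0(A)=\alpha_0+\alpha^{\mathrm T}A+W+\eta$,
$$
E[b(A_k)\{Y-g_0(A)\}]=\alpha_kE\{b(A_k)A_k\}.
$$
The last expectation is the $r$th derivative at $z$ of the moment generating function of $A_k$. It equals $\Phi^{(r)}(z)E(e^{z\xi_k})$, which is nonzero.

If $m(Z_k)$ is bounded, then $\Phi$ is entire of exponential type. If it had no zero, Hadamard's theorem would give $\Phi(z)=e^{cz}$, and $m(Z_k)$ would be constant. Multiplying $m$ by $\gamma\ne0$ moves a zero $z$ to $z/\gamma$. The moment generating function of $\xi_k$ has only countably many zeros, which proves the last assertion. ∎

### S5. Proof of Theorem 5

Put $\hat M(a)=e^{s\hat G(a)}$ for a nonempty bin, and $\hat M(a)=0$ otherwise. Suppose that $|g'|\le C_0$ and $|K(x,s)|\le C_0(1+s^2)$ on $I^+$. These bounds also hold in part (i), for some $C_0$. Then
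$$
E\hat M(a)=\int_a^{a+1/s}e^{sg(x)+K(x,s)}dx,\qquad\frac{\operatorname{var}\hat M(a)}{\{E\hat M(a)\}^2}\le\frac sn\,e^{7C_0+6C_0s^2}. \tag{S.8}
$$

*(i)* By (S.8) and a union bound over the $O(s)$ grid points, $\hat G-s^{-1}\log E\hat M=o_p(1)$ uniformly on the grid.

Since $\Lambda(s)=O(s^2)$, inequality (S.3) gives $\int_T\rho_s\,d\tau=O(\log s)$. Thus $\sum_i2^{-i}\rho_{2^i}(\tau)<\infty$ for almost every $\tau$. For such $\tau$, (S.5) shows that $K(\cdot,s)$ is within $o(s)$ of a maximum of three affine functions along powers of two.

Integrating the exponential of an affine function over a bin of fixed width changes only its intercept. Hence, on the grid, $\hat G-g$ is within $o_p(1)$ of a maximum of three affine functions. The same holds for $\hat G-\hat g$, by the definition of $\hat g$. So $\hat g-g$ is within $o_p(1)$, on the grid, of a piecewise affine function with at most four kinks.

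Consider any sequence in the compact set $\mathcal G-g$ for which this approximation error and the mesh tend to zero. Along a subsequence, both the functions and the kink locations converge. The limit is continuously differentiable and is affine between the limiting kinks, so it is affine. This proves (i).

*(ii)* In $\mathcal P$, the first formula in (S.8) shows that $\log E\hat M(a)-sg(a)$ is within $O(1)$ of an affine function. With the stated $s$, the relative variance in (S.8) tends to zero uniformly. This gives the error $O_p(1/s)$.

For the lower bound, let $\varphi$ be the standard normal density, and put $\epsilon=(4\log n)^{-1/2}$. Choose a smooth $\delta$ with $|\delta|\le1$, $|\delta'|\le1$ and $\Delta_h\delta(a)\ne0$. We compare two models in which $A$ is standard normal.

In the first, $g=0$ and $W$ is an independent standard normal variable. In the second, $g=\epsilon\delta$, and the conditional density of $W$ given $A=x$ is
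$$
c(x)\,\varphi\{w+\epsilon\delta(x)1(|w|\le1/\epsilon)\},
$$
where $c(x)$ is a normalizing constant. Normal tail bounds give $c(x)=1+o(1/n)$ uniformly in $x$.

The ratio of this density to $\varphi(w)$ is bounded above and below by absolute constants. Hence Assumptions 1 and 2 hold with $U=W$, and
$$
K(x,s)=\log\varphi(x)+s^2/2+O(1).
$$
Both models therefore lie in $\mathcal P$ when $C_0$ is large.

In the second model, the conditional density of $Y$ equals $c(x)\varphi(y)$ for $|y|\le1/\epsilon-1$. The total variation distance between the two laws of $(A,Y)$ is thus $o(1/n)$, and that between their $n$-fold products tends to zero. Their values of $\Delta_hg(a)$ differ by $\epsilon|\Delta_h\delta(a)|$. In one of the two models, any estimator must therefore err by at least half this amount with probability at least $1/2-o(1)$. ∎

## References

Angrist, J. D. and Krueger, A. B. (1992). The effect of age at school entry on educational attainment: an application of instrumental variables with moments from two samples. *Journal of the American Statistical Association* 87, 328–336.

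Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. *Annals of Statistics* 49, 615–649.

D'Haultfœuille, X. and Maurel, A. (2013). Another look at the identification at infinity of sample selection models. *Econometric Theory* 29, 213–224.

Ghirlanda, S. and Guerra, F. (1998). General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. *Journal of Physics A* 31, 9149–9155.

Hoyer, P. O., Shimizu, S., Kerminen, A. J. and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. *International Journal of Approximate Reasoning* 49, 362–378.

Lee, D. S. and Lemieux, T. (2010). Regression discontinuity designs in economics. *Journal of Economic Literature* 48, 281–355.

Lewbel, A., Schennach, S. M. and Zhang, L. (2024). Identification of a triangular two equation system without instruments. *Journal of Business & Economic Statistics* 42, 14–25.

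Mattner, L. (1993). Some incomplete but boundedly complete location families. *Annals of Statistics* 21, 2158–2162.

Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of nonparametric models. *Econometrica* 71, 1565–1578.

Newey, W. K., Powell, J. L. and Vella, F. (1999). Nonparametric estimation of triangular simultaneous equations models. *Econometrica* 67, 565–603.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum (Szeged)* 34, 335–343.

Rosenbaum, P. R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. *Scandinavian Journal of Statistics* 16, 227–236.

Shuai, K., Luo, S., Li, W. and He, Y. (2023). Identifying causal effects using instrumental variables from the auxiliary dataset. arXiv:2309.02087.

Wang, R. and Miao, W. (2024). Causal effect identification and inference with endogenous exposures and a light-tailed error. arXiv:2408.06211.
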